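\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\setenumerate[1]{label={\textnormal{(\arabic*)}},itemsep=0em,topsep=0.3em}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Hup}{\mathbf{C}^+}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
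\DeclareMathOperator{\rk}{rk}

\title{A short proof of the $S$-transform and subordination theorems for arbitrary measures on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arizmendi, Hasebe and Kitagawa extended the $S$-transform to all probability measures on the real line. They proved that it is multiplicative, determines the measure and detects weak convergence. We give a short proof of their theorem in full generality. The transform is characterized by one equation and one $L^2$ inequality, and its multiplicativity comes from a geometric series of Haagerup, which turns out to converge in $L^2$ at every solution of the subordination equations. The same series also gives their subordination theorem. Neither Denjoy--Wolff points nor theorems on boundary values of analytic functions are used.
\end{abstract}

\tableofcontents

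\section{Introduction and statement of results}

Let $X=X^*$ and $Y\ge0$ be free, possibly unbounded, random variables with laws $\mu$ and $\nu$. The law of $\sqrt YX\sqrt Y$ is the \emph{free multiplicative convolution} $\mu\boxtimes\nu$ \cite{Voi87,BV93}. The two standard tools for computing it are the $S$-transform and the subordination functions. The two main results of Arizmendi, Hasebe and Kitagawa \cite{AHK26} make these tools available for arbitrary $\mu$ and $\nu$. The purpose of this paper is to give simpler proofs of both. The results are stated in Sections \ref{sec:introS} and \ref{sec:introsub}, and the method is described in Section \ref{sec:method}.

\subsection{Basic notations and transforms}

We write $\Prob(E)$ for the set of Borel probability measures on $E$, and $\CC^\pm$ for the open upper and lower half-planes. We also put
\[
\HH\coloneqq(\Hup\cup\RR)\setminus\{0\}.
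\]
Arguments are taken in $[0,2\pi)$. A \emph{nontangential limit} at $r\in\RR$ is a limit within each of the cones $\Gamma_{r,\theta}\coloneqq\{w\in\Hup:\theta<\arg(w-r)<\pi-\theta\}$, $0<\theta<\pi/2$. For $\mu\in\Prob(\RR)$ and $w\in\CC\setminus\RR$ let
\[
G_\mu(w)\coloneqq\int\frac{\dd\mu(x)}{w-x},\quad F_\mu\coloneqq\frac1{G_\mu},\quad
\psi_\mu(w)\coloneqq\int\frac{\dd\mu(x)}{1-wx}-1,\quad \eta_\mu\coloneqq\frac{\psi_\mu}{1+\psi_\mu}.
\]
Note that $1+\psi_\mu(w)=G_\mu(1/w)/w\neq0$. If $\mu\in\Prob(\RR_{\ge0})$, the same formulas define $\psi_\mu$ and $\eta_\mu$ as analytic functions on $\CC\setminus[0,+\infty)$.

\subsection{$S$-transform}\label{sec:introS}

Voiculescu \cite{Voi87} defined the $S$-transform for bounded variables with nonzero mean. It was later extended to measures on $\RR_{\ge0}$ \cite{BV93}, to centered measures with all moments \cite{RS07}, and to symmetric measures \cite{AP09}. The general definition in \cite{AHK26}, suggested by an identity from \cite{AFPU24}, uses the free convolution powers recalled in Section \ref{sec:powers}:
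\begin{equation}\label{eq:T}
T_\mu(u)\coloneqq u\lim_{\substack{z\to0\\ z\in\CC^-}}F_{\mu^{\boxplus(-1/u)}}(z),\qquad -1<u<0.
\end{equation}
One sets $S_\mu(u)\coloneqq1/T_\mu(u)$ whenever $T_\mu(u)\ne0$.

\begin{theorem}[{\cite[Theorem 1.1]{AHK26}}]\label{thm:T}
Let $\mu\in\Prob(\RR)$. The limit \eqref{eq:T} exists in $\CC$, and it is nonzero exactly when $u>\mu(\{0\})-1$. Moreover, the following hold.
\begin{enumerate}
\item\label{T1} The function $T_\mu$ is continuous on $(-1,0)$, with values in $\Hup\cup\RR$.
\item\label{T2} $T_{\mu\boxtimes\nu}=T_\mu T_\nu$ on $(-1,0)$ for every $\nu\in\Prob(\RR_{\ge0})$.
\item\label{T3} If $\lambda\in\Prob(\RR)$ and $T_\lambda=T_\mu$ on some interval $(-\ee,0)$, then $\lambda=\mu$.
\item\label{T4} For $\mu(\{0\})-1<u<0$,
\[
\psi_\mu\Big(\frac u{1+u}S_\mu(u)\Big)=u.
\]
At a real point, $\psi_\mu$ stands for its nontangential limit from $\Hup$.
\item\label{T5} If $\mu_n\to\mu$ weakly, then $T_{\mu_n}\to T_\mu$ pointwise on $(-1,0)$.
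\item\label{T6} If $\mu_n\in\Prob(\RR)$ and $T_{\mu_n}$ has a finite pointwise limit $\Phi$ on some interval $(-\ee,0)$, then $\mu_n$ has a weak limit $\lambda\in\Prob(\RR)$, and $T_\lambda=\Phi$ on that interval.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:T}. As in \cite{AHK26}, assertions \ref{T2}, \ref{T3}, \ref{T5} and \ref{T6} immediately give the following known fact.

\begin{corollary}\label{cor:cont}
If $\mu_n\to\mu$ in $\Prob(\RR)$ and $\nu_n\to\nu$ in $\Prob(\RR_{\ge0})$ weakly, then $\mu_n\boxtimes\nu_n\to\mu\boxtimes\nu$ weakly.
\end{corollary}

\subsection{Subordination functions}\label{sec:introsub}

Subordination for free convolutions is due to Voiculescu \cite{Voi93} and Biane \cite{Bia98}, and its description by fixed points to Belinschi and Bercovici \cite{BB07}. Products of a bounded self-adjoint and a bounded positive variable were treated in \cite{BSTV15}. The general result reads as follows.

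\begin{theorem}[{\cite[Theorem 1.3]{AHK26}}]\label{thm:sub}
Let $\mu\in\Prob(\RR)\setminus\{\delta_0\}$ and $\nu\in\Prob(\RR_{\ge0})\setminus\{\delta_0\}$. There is exactly one pair of analytic maps $\omega_1\colon\Hup\to\Hup$, $\omega_2\colon\Hup\to\CC\setminus[0,+\infty)$ such that
\begin{enumerate}
\item\label{S1} $\eta_{\mu\boxtimes\nu}(z)=\eta_\mu(\omega_1(z))=\eta_\nu(\omega_2(z))=\omega_1(z)\omega_2(z)/z$ for $z\in\Hup$;
\item\label{S2} $\arg z\le\arg\omega_2(z)\le\arg z+\pi$, and $\omega_2(z)/z\in\Hup$ unless $\mu$ is a point mass;
\item\label{S3} $\omega_1$ and $\omega_2$ have nontangential limit $0$ at $0$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:sub}. It is not needed for Theorem \ref{thm:T}.

\subsection{Method and earlier work}\label{sec:method}

The only earlier proof of Theorem \ref{thm:T} known to us is that of \cite{AHK26}. It first establishes Theorem \ref{thm:sub}. This uses Voiculescu's theorem for bounded variables, an argument with crossing curves that relies on the theorems of Fatou and Privalov, and Heins' theorem on the continuity of Denjoy--Wolff points. Multiplicativity is then deduced from the boundary behavior of $\omega_1$ and $\omega_2$, Lindel\"of's theorem, and an identity of Belinschi and Nica \cite{BN08} relating $\boxtimes$ to convolution powers.

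We replace this chain with two elementary statements.
\begin{itemize}[itemsep=0.2em,topsep=0.3em]
\item A solution of the subordination equations at a \emph{single} point $z$ already computes $\eta_{\mu\boxtimes\nu}(z)$ (Proposition \ref{prop:key}).
\item A nonzero value $T_\mu(u)$ is the unique number in $\HH$ that satisfies a certain equation and a certain $L^2$ bound (Proposition \ref{prop:char}).
\end{itemize}
When $T_\mu(u)$ is not real and $T_\nu(u)\neq0$, these two values supply a solution of the subordination equations, and multiplicativity follows. The $L^2$ bound gives uniform integrability, which justifies the passages to the limit, and it also gives tightness.

The factorization through centered resolvents in Section \ref{sec:key} is the one that Haagerup \cite{Haa97} used for bounded variables near the origin. Haagerup and Larsen \cite[Proposition 4.1]{HL00} showed that a product of two centered free elements has spectral radius equal to the product of their $L^2$ norms. Lehner \cite{Leh01} used the additive form of the factorization with such $L^2$ criteria to locate spectra of free sums. What we add is that the required inequality between $L^2$ norms follows automatically from the subordination equations, and that boundedness is unnecessary. The $L^2$ bound in Section \ref{sec:T} is of the same kind as the descriptions of ranges of subordination functions in \cite{Bia97,Hua15}.

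Apart from the definition of freeness and basic facts on affiliated operators, the only result from free probability that we use is the construction of $\mu^{\boxplus t}$, which is already needed to state \eqref{eq:T}.

\subsection*{Outline of the paper}
Section \ref{sec:pre} contains the preliminaries, and Section \ref{sec:key} treats the subordination equations at one point. Theorem \ref{thm:T} is proved in Section \ref{sec:T} and Theorem \ref{thm:sub} in Section \ref{sec:sub}.

\section{Preliminaries}\label{sec:pre}

\subsection{The $\eta$-transform}

Let $\lambda\in\Prob(\RR)$ and $w\in\Hup$, or let $\lambda\in\Prob(\RR_{\ge0})$ and $w\in\CC\setminus[0,+\infty)$. With $m=1+\psi_\lambda(w)$, define the real numbers
\begin{align*}
B_\lambda(w)&\coloneqq\frac1{|m|^2}\int\frac{x\dd\lambda(x)}{|1-wx|^2},\\
V_\lambda(w)&\coloneqq\frac1{|m|^2}\int\frac{\dd\lambda(x)}{|1-wx|^2}-1=\int\Big|\frac1{m(1-wx)}-1\Big|^2\dd\lambda(x).
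\end{align*}
Dividing $\overline m=\int(1-wx)|1-wx|^{-2}\dd\lambda(x)$ by $|m|^2$ and using $1/m=1-\eta_\lambda(w)$, we get
\begin{equation}\label{eq:BV}
\eta_\lambda(w)=wB_\lambda(w)-V_\lambda(w).
\end{equation}

\begin{lemma}\label{lem:hk}
Let $\mu\in\Prob(\RR)\setminus\{\delta_0\}$ and $\nu\in\Prob(\RR_{\ge0})\setminus\{\delta_0\}$. For $z,w\in\Hup$ and $v\in\HH$ put $h(w)\coloneqq\eta_\mu(w)/w$ and $k_z(v)\coloneqq\eta_\nu(zv)/v$. Then
\begin{equation}\label{eq:Im}
\Im h(w)=V_\mu(w)\frac{\Im w}{|w|^2},\qquad \Im k_z(v)>V_\nu(zv)\frac{\Im v}{|v|^2}.
\end{equation}
Consequently $k_z(\HH)\subseteq\Hup$ and $h(\Hup)\subseteq\HH$, and $h(\Hup)\subseteq\Hup$ unless $\mu$ is a point mass. In particular, $\psi_\mu$ has no zero in $\Hup$ and $\psi_\nu$ has no zero in $\CC\setminus[0,+\infty)$.
\end{lemma}

\begin{proof}
The products $zv$ range exactly over $\CC\setminus[0,+\infty)$. By \eqref{eq:BV},
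\[
h(w)=B_\mu(w)-\frac{V_\mu(w)}w,\qquad k_z(v)=zB_\nu(zv)-\frac{V_\nu(zv)}v.
\]
Since $B_\nu>0$, this gives \eqref{eq:Im}. If $V_\mu(w)=0$, then $\mu=\delta_c$ with $c\ne0$, and $h\equiv c$.
\end{proof}

For $0<\theta<\pi/2$ let $\Sigma_\theta\coloneqq\{w\ne0:\theta\le\arg w\le2\pi-\theta\}$. On this sector $|1-w|\ge\sin\theta$. Hence, for $\mu\in\Prob(\RR)$ and $\nu\in\Prob(\RR_{\ge0})$, dominated convergence gives
\begin{equation}\label{eq:lim}
\lim_{\Gamma_{0,\theta}\ni w\to0}\psi_\mu(w)=0,\qquad
\lim_{\Sigma_\theta\ni w\to0}\psi_\nu(w)=0,\qquad
\lim_{\Sigma_\theta\ni w\to\infty}\psi_\nu(w)=\nu(\{0\})-1.
\end{equation}
Recall also that $\lambda_n\to\lambda$ weakly in $\Prob(\RR)$ if and only if $G_{\lambda_n}\to G_\lambda$ pointwise on $\Hup$. In that case $\eta_{\lambda_n}\to\eta_\lambda$ locally uniformly on $\Hup$, and on $\CC\setminus[0,+\infty)$ if the measures are carried by $\RR_{\ge0}$.

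\subsection{Free convolution powers}\label{sec:powers}

The powers $\mu^{\boxplus t}$, $t\ge1$, are defined by multiplying the $R$-transform by $t$. They were constructed in \cite{NS96} for compactly supported measures and in \cite{BB04} in general. We use the following part of the latter construction, reflected to $\CC^-$. It concerns only the open half-plane.

\begin{theorem}[{\cite[Theorem 2.5]{BB04}}]\label{thm:BB}
For $\mu\in\Prob(\RR)$, $t>1$ and $z\in\CC^-$,
\[
F_{\mu^{\boxplus t}}(z)=F_\mu(\sigma),\qquad\text{where}\quad\sigma=\frac zt+\Big(1-\frac1t\Big)F_{\mu^{\boxplus t}}(z)\in\CC^-.
\]
\end{theorem}

\subsection{Affiliated operators}

Let $\cA$ be a von Neumann algebra with a faithful normal tracial state $\tau$. The closed densely defined operators affiliated with $\cA$ form a $*$-algebra $\widetilde\cA$ (see \cite{BV93}), and all our computations with operators take place there. This algebra contains the $\cA$-bimodule $L^2(\cA,\tau)$, and $\tau(cW)=\tau(Wc)$ for $c\in\cA$ and $W\in L^2(\cA,\tau)$. Self-adjoint elements of $\widetilde\cA$ are free if the von Neumann algebras generated by their spectral projections are free.

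Let $\rk A$ be the trace of the support projection of $A\in\widetilde\cA$. As for matrices, $\rk(AA')\le\min\{\rk A,\rk A'\}$, and $|\tau(A)|\le\|A\|\rk A$ if $A$ is bounded. The next lemma is a standard consequence, in the spirit of \cite{BV93}.

\begin{lemma}\label{lem:rank}
Let $\mu,\gamma\in\Prob(\RR)$ and $\nu\in\Prob(\RR_{\ge0})$.
\begin{enumerate}
\item\label{R1} $(\mu\boxtimes\nu)(\{0\})\ge\max\{\mu(\{0\}),\nu(\{0\})\}$.
\item\label{R2} If $\mu_n=(1-\frac1n)\mu+\frac1n\gamma$, then $\mu_n\boxtimes\nu\to\mu\boxtimes\nu$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
Take commuting $X,X_n$ with laws $\mu,\mu_n$ that agree outside an event of probability $1/n$, and take $Y$ with law $\nu$ free from the pair. Put $Z=\sqrt YX\sqrt Y$ and $Z_n=\sqrt YX_n\sqrt Y$. Assertion \ref{R1} says that $\rk Z\le\min\{\rk X,\rk\sqrt Y\}$. For $w\in\Hup$, the operator
\[
(w-Z_n)^{-1}-(w-Z)^{-1}=(w-Z_n)^{-1}\sqrt Y(X_n-X)\sqrt Y(w-Z)^{-1}
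\]
has norm at most $2/\Im w$ and rank at most $1/n$. Its trace therefore tends to $0$, which proves \ref{R2}.
\end{proof}

\section{The subordination equations at one point}\label{sec:key}

\begin{proposition}\label{prop:key}
Let $\mu\in\Prob(\RR)$ and $\nu\in\Prob(\RR_{\ge0})$. Suppose that $z,\alpha\in\Hup$ and $\beta\in\CC\setminus[0,+\infty)$ satisfy
\[
\eta_\mu(\alpha)=\eta_\nu(\beta)=\frac{\alpha\beta}z\eqqcolon\eta.
\]
Then $\eta_{\mu\boxtimes\nu}(z)=\eta$.
\end{proposition}

\begin{proof}
Since $\eta\ne0$, neither measure is $\delta_0$. Let $X,Y$ be free with laws $\mu,\nu$. The bounded operators $P=(1-\alpha X)^{-1}$ and $Q=(1-\beta Y)^{-1}$ both have trace $m\coloneqq1/(1-\eta)$. Write
\[
P=m(1+a),\qquad Q=m(1+b).
\]
Then $\tau(a)=\tau(b)=0$, $\|a\|_2^2=V_\mu(\alpha)$ and $\|b\|_2^2=V_\nu(\beta)$.

\medskip\noindent
\textbf{Step 1.} We show that $1-ab/\eta$ has an inverse in $L^2(\cA,\tau)$. In the notation of Lemma \ref{lem:hk}, the number $v=\eta/\alpha=\beta/z$ satisfies $v=h(\alpha)$ and $\alpha=k_z(v)$. So \eqref{eq:Im} gives
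\[
\Im\alpha>\|b\|_2^2\,\frac{\Im v}{|v|^2}=\frac{\|a\|_2^2\|b\|_2^2}{|\eta|^2}\,\Im\alpha,
\]
that is, $\|a\|_2\|b\|_2<|\eta|$.

By freeness, $\|(ab)^n\|_2=(\|a\|_2\|b\|_2)^n$. Indeed, split the middle factor $a^*a$ of $(b^*a^*)^n(ab)^n$ into its trace and a centered part. The centered part produces an alternating word in centered elements, whose trace is zero. Then repeat with $b^*b$, and so on. Hence $\sum_{n\ge0}(ab/\eta)^n$ converges in $L^2(\cA,\tau)$, and its sum is a two-sided inverse of $1-ab/\eta$.

\medskip\noindent
\textbf{Step 2.} We invert $1-zXY$. Since $\alpha PX=P-1=m(\eta+a)$ and $\beta YQ=Q-1=m(\eta+b)$, we have
\[
P(1-zXY)Q=m^2\Big[(1+a)(1+b)-\frac{(\eta+a)(\eta+b)}\eta\Big]=m\Big(1-\frac{ab}\eta\Big).
\]
As $P$ and $Q$ are invertible in $\widetilde\cA$, so is $1-zXY$, and
\[
W\coloneqq(1-zXY)^{-1}=m\sum_{n\ge0}\eta^{-n}(1+b)(ab)^n(1+a)\in L^2(\cA,\tau).
\]
After expanding, every word in this sum except the constant $1$ alternates between $a$ and $b$. Therefore $\tau(W)=m$.

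\medskip\noindent
\textbf{Step 3.} It remains to check that the bounded operator $R=(1-z\sqrt YX\sqrt Y)^{-1}$ has the same trace as $W$. From $\sqrt Y(1-zXY)=(1-z\sqrt YX\sqrt Y)\sqrt Y$ we get $R\sqrt Y=\sqrt YW$. Let $e_n=\mathbf 1_{[1/n,n]}(Y)$ for $n\ge1$. Then $e_nWe_n=(e_nY^{-1/2})R(e_nY^{1/2})$, where the outer factors are bounded functions of $Y$. Thus $\tau(We_n)=\tau(Re_n)$. For $e_0=\mathbf 1_{\{0\}}(Y)$ we have $We_0=e_0=Re_0$. Since $e_0+e_n\to1$ in $L^2(\cA,\tau)$, we conclude that
\[
1+\psi_{\mu\boxtimes\nu}(z)=\tau(R)=\tau(W)=\frac1{1-\eta}.\qedhere
\]
\end{proof}

\section{$T$-transform and $S$-transform}\label{sec:T}

\subsection{A characterization of the $T$-transform}

In this section $\xi$ and $\xi_n$ are classical random variables. Complex values are allowed so that one lemma gives both the existence of the limit \eqref{eq:T} and its continuity in $(\mu,u)$.

\begin{definition}
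Let $\xi$ be a complex random variable and $-1<u<0$. A number $T\in\HH$ is \emph{admissible} for $(\xi,u)$ if
\[
g\coloneqq\frac1{1+u-u\xi/T}\qquad\text{satisfies}\qquad\EE|g|^2\le\frac1{1+u}\quad\text{and}\quad\EE g=1.
\]
Here $g=\infty$ where the denominator vanishes, so the inequality forces this event to be null.
\end{definition}

\begin{lemma}\label{lem:unique}
Let $\xi$ be real with law $\mu$. At most one number is admissible for $(\xi,u)$. If there is one, then $\mu(\{0\})<1+u$.
\end{lemma}

\begin{proof}
Let $T$ be admissible. On $\{\xi=0\}$ we have $g=1/(1+u)\neq1$, so $\mu\ne\delta_0$. As $g$ never vanishes,
\[
\frac{\mu(\{0\})}{(1+u)^2}<\EE|g|^2\le\frac1{1+u},
\]
which is the second assertion.

Suppose that $T_1\ne T_2$ are admissible, with associated variables $g_1,g_2$. Multiplying the identity $T_1/g_1-T_2/g_2=(1+u)(T_1-T_2)$ by $g_1g_2$ and taking expectations gives $\EE[g_1g_2]=1/(1+u)$. Hence
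\[
\EE|g_1-\overline{g_2}|^2=\EE|g_1|^2+\EE|g_2|^2-2\Re\,\EE[g_1g_2]\le0.
\]
So $g_1=\overline{g_2}$ almost surely, and $T_1=\overline{T_2}$ because $\mu\ne\delta_0$. But two distinct points of $\HH$ cannot be conjugate.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $\xi$ be real with law $\mu$. Suppose that $\xi_n\to\xi$ almost surely, that $u_n\to u$ in $(-1,0)$, and that $T_n$ is admissible for $(\xi_n,u_n)$. If $\mu(\{0\})\ge1+u$, then $T_n\to0$. Otherwise $T_n$ converges to a number admissible for $(\xi,u)$.
\end{lemma}

\begin{proof}
The associated variables $g_n$ are bounded in $L^2$, hence uniformly integrable. Consider a subsequence along which $T_n\to T\in\HH\cup\{0,\infty\}$.
\begin{itemize}[itemsep=0.2em,topsep=0.3em]
\item If $T=\infty$, then $g_n\to1/(1+u)$ almost surely. This contradicts $\EE g_n=1$.
\item If $T\in\HH$, then $g_n\to(1+u-u\xi/T)^{-1}$ almost surely in $\CC\cup\{\infty\}$. By Fatou's lemma and uniform integrability, $T$ is admissible for $(\xi,u)$. In particular $\mu(\{0\})<1+u$, by Lemma \ref{lem:unique}.
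\item If $T=0$, then $g_n\to0$ almost surely on $\{\xi\ne0\}$. Uniform integrability and the Cauchy--Schwarz inequality give
\[
1=\lim_n\big|\EE[g_n\mathbf 1_{\{\xi=0\}}]\big|^2\le\frac{\mu(\{0\})}{1+u}.
\]
\end{itemize}
Thus, if $\mu(\{0\})\ge1+u$, the only limit point of $(T_n)$ is $0$. Otherwise every limit point is admissible, and Lemma \ref{lem:unique} shows that there is only one.
\end{proof}

\begin{proposition}\label{prop:char}
Let $\xi$ have law $\mu\in\Prob(\RR)$ and let $-1<u<0$. The limit \eqref{eq:T} exists. If $\mu(\{0\})\ge1+u$, then $T_\mu(u)=0$. Otherwise $T_\mu(u)$ is the unique number admissible for $(\xi,u)$.
\end{proposition}

\begin{proof}
For $z\in\CC^-$ put $F=F_{\mu^{\boxplus(-1/u)}}(z)$ and $\sigma=-uz+(1+u)F$. Then $G_\mu(\sigma)=1/F$ by Theorem \ref{thm:BB}. We claim that $uF\in\Hup$ is admissible for $(\xi+uz,u)$. The associated variable is $g=F/(\sigma-\xi)$, so $\EE g=1$. Since $\Im\sigma<(1+u)\Im F<0$, we also have
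\[
\EE|g|^2=-|F|^2\,\frac{\Im G_\mu(\sigma)}{\Im\sigma}=\frac{\Im F}{\Im\sigma}\le\frac1{1+u}.
\]
This proves the claim. Now apply Lemma \ref{lem:conv} along any sequence $z_n\to0$ in $\CC^-$. By Lemma \ref{lem:unique}, the limit does not depend on the sequence.
\end{proof}

Whenever $T_\mu(u)\ne0$, we put
\[
\chi_\mu(u)\coloneqq\frac u{(1+u)T_\mu(u)}=\frac u{1+u}S_\mu(u)\in\HH.
\]
In this notation, Proposition \ref{prop:char} and Lemma \ref{lem:unique} say that a number $w\in\HH$ satisfies
\begin{equation}\label{eq:chi}
\int\frac{\dd\mu(x)}{|1-wx|^2}\le1+u\qquad\text{and}\qquad\int\frac{\dd\mu(x)}{1-wx}=1+u
\end{equation}
if and only if $T_\mu(u)\ne0$ and $w=\chi_\mu(u)$. In two cases the inequality is automatic.

\begin{corollary}\label{cor:recog}
Suppose that $\psi_\mu(w)=u\in(-1,0)$, where either $w\in\Hup$, or $w<0$ and $\mu\in\Prob(\RR_{\ge0})$. Then $T_\mu(u)\ne0$ and $w=\chi_\mu(u)$.
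\end{corollary}

\begin{proof}
Taking the conjugate of $1+\psi_\mu(w)=1+u$ gives
\[
1+u=\int\frac{\dd\mu(x)}{|1-wx|^2}-w\int\frac{x\dd\mu(x)}{|1-wx|^2}.
\]
In the first case, imaginary parts show that the last integral is zero. In the second case it is nonnegative and $w<0$. Either way \eqref{eq:chi} holds.
\end{proof}

\begin{remark}
For real $w$, the inequality in \eqref{eq:chi} takes the place of the bound on the angular derivative that singles out the Denjoy--Wolff point in \cite{AHK26}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:T}}

The existence of $T_\mu$ and the description of its zeros are contained in Proposition \ref{prop:char}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:T} \ref{T1} and \ref{T5}}]
By Proposition \ref{prop:char}, the values of $T_\mu$ lie in $\Hup\cup\RR$. We show that $T_{\mu_n}(u_n)\to T_\mu(u)$ whenever $\mu_n\to\mu$ weakly and $u_n\to u$ in $(-1,0)$. Using quantile functions, choose $\xi_n,\xi$ with laws $\mu_n,\mu$ such that $\xi_n\to\xi$ almost surely. Along the indices with $T_{\mu_n}(u_n)\ne0$, the convergence follows from Lemma \ref{lem:conv} and Proposition \ref{prop:char}. If $T_{\mu_n}(u_n)=0$ for infinitely many $n$, then $\mu(\{0\})\ge\limsup_n\mu_n(\{0\})\ge1+u$, so that $T_\mu(u)=0$ as well.
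\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:T} \ref{T2}}]
Fix $u\in(-1,0)$. If $T_\mu(u)T_\nu(u)=0$, then $(\mu\boxtimes\nu)(\{0\})\ge1+u$ by Lemma \ref{lem:rank} \ref{R1}, and so $T_{\mu\boxtimes\nu}(u)=0$. We may therefore assume that $\mu(\{0\})$ and $\nu(\{0\})$ are less than $1+u$.

Put $\eta=u/(1+u)<0$. By \eqref{eq:lim} and the intermediate value theorem, $\psi_\nu(\beta)=u$ for some $\beta<0$. Corollary \ref{cor:recog} gives $T_\nu(u)=\eta/\beta$.

\medskip\noindent
\textbf{Case 1:} $T_\mu(u)\notin\RR$. Then $\alpha=\chi_\mu(u)$ lies in $\Hup$ and $\psi_\mu(\alpha)=u$. Thus $\eta_\mu(\alpha)=\eta_\nu(\beta)=\eta$, and $z=\alpha\beta/\eta$ lies in $\Hup$. Proposition \ref{prop:key} gives $\psi_{\mu\boxtimes\nu}(z)=u$. By Corollary \ref{cor:recog},
\[
T_{\mu\boxtimes\nu}(u)=\frac\eta z=\frac\eta\alpha\cdot\frac\eta\beta=T_\mu(u)T_\nu(u).
\]

\noindent
\textbf{Case 2:} $T_\mu(u)\in\RR$. Let $\gamma$ be the standard Gaussian law and $\mu_n=(1-\frac1n)\mu+\frac1n\gamma$. Since $\mu_n(\{0\})<1+u$, we have $T_{\mu_n}(u)\ne0$. For real $w\ne0$ the integral $\int|1-wx|^{-2}\dd\mu_n(x)$ is infinite, so $T_{\mu_n}(u)\notin\RR$ by \eqref{eq:chi}. Case 1 gives $T_{\mu_n\boxtimes\nu}(u)=T_{\mu_n}(u)T_\nu(u)$. Now let $n\to\infty$, using Lemma \ref{lem:rank} \ref{R2} and assertion \ref{T5}.
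\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:T} \ref{T3}}]
We follow the scheme of \cite{AHK26}, with Tonelli's theorem in place of Privalov's. If $T_\lambda=T_\mu$ vanishes on $(-\ee,0)$, then $\lambda(\{0\})=\mu(\{0\})=1$. Otherwise $\chi\coloneqq\chi_\lambda=\chi_\mu$ is defined and continuous on an open interval $J$. It is injective, because \eqref{eq:chi} recovers $u$ from $\chi(u)$.

If $\chi(J)$ meets $\Hup$, then $\psi_\lambda=\psi_\mu$ on a set with an accumulation point in $\Hup$. If not, then $I=\chi(J)$ is an open interval in $\RR\setminus\{0\}$. In this case, for each bounded open interval $I_0\subseteq I$, \eqref{eq:chi} and Tonelli's theorem give
\[
\int\Big(\int_{I_0}\frac{\dd w}{|1-wx|^2}\Big)\dd\mu(x)<\infty.
\]
The inner integral is infinite when $1/x\in I_0$. So $\mu$, and likewise $\lambda$, gives no mass to $\{x:1/x\in I\}$. The integrals defining $\psi_\lambda$ and $\psi_\mu$ are therefore analytic on $\Hup\cup I\cup\CC^-$, and they agree on $I$ by \eqref{eq:chi}.

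In both cases the identity theorem gives $\psi_\lambda=\psi_\mu$ on $\Hup$, whence $\lambda=\mu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:T} \ref{T4}}]
If $\chi=\chi_\mu(u)$ is not real, the assertion is the equality in \eqref{eq:chi}. Suppose that $\chi$ is real. Every $r\in\RR$ is at distance $|\chi-r|\sin\theta$ from the cone $\Gamma_{\chi,\theta}$. Taking $r=1/x$ for $x\neq0$, we obtain
\[
|1-wx|\ge|1-\chi x|\sin\theta,\qquad w\in\Gamma_{\chi,\theta},\ x\in\RR.
\]
By \eqref{eq:chi}, the function $|1-\chi x|^{-1}$ is $\mu$-integrable. Dominated convergence now gives $\psi_\mu(w)\to u$ as $w\to\chi$ in $\Gamma_{\chi,\theta}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:T} \ref{T6}}]
We first show that every $\mu\in\Prob(\RR)$ satisfies the tail bound
\begin{equation}\label{eq:tail}
\mu\big(\{x:|x|>|T_\mu(u)/u|\}\big)\le4|u|,\qquad-1<u<0.
\end{equation}
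If $T_\mu(u)=0$, this follows from $\mu(\{0\})\ge1+u$. Otherwise put $\chi=\chi_\mu(u)$. By \eqref{eq:chi},
\[
\int\Big|\frac{\chi x}{1-\chi x}\Big|^2\dd\mu(x)=\int\Big|\frac1{1-\chi x}-1\Big|^2\dd\mu(x)\le(1+u)-2(1+u)+1=|u|.
\]
On the set in \eqref{eq:tail} we have $|\chi x|\ge1$, so the integrand is at least $1/4$ there. This proves \eqref{eq:tail}.

For each $u\in(-\ee,0)$ the sequence $T_{\mu_n}(u)$ is bounded. As $|u|$ can be arbitrarily small, \eqref{eq:tail} shows that $(\mu_n)$ is tight. By \ref{T5}, every weak limit point $\lambda$ satisfies $T_\lambda=\Phi$ on $(-\ee,0)$. By \ref{T3}, there is only one limit point.
\end{proof}

\section{Existence of subordination functions}\label{sec:sub}

Let $\mu,\nu$ be as in Theorem \ref{thm:sub}, and let $h,k_z$ be as in Lemma \ref{lem:hk}. As in \cite{BB07,BSTV15,AHK26}, we consider the self-map
\[
f_z\coloneqq k_z\circ h
\]
of $\Hup$. The function $f_z(w)$ is analytic in $(z,w)\in\Hup\times\Hup$. By Proposition \ref{prop:key}, condition \ref{S1} of Theorem \ref{thm:sub} is equivalent to
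\begin{equation}\label{eq:fix}
\omega_1(z)=f_z(\omega_1(z)),\qquad\omega_2(z)=zh(\omega_1(z)).
\end{equation}
By Lemma \ref{lem:hk}, the second equation implies \ref{S2}. It remains to find an analytic solution, and to prove uniqueness and \ref{S3}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sub}}]
\textbf{Step 1.} We prove existence when $\nu$ has compact support in $(0,+\infty)$. In this case
\[
k_z(v)=z\,\frac{\int x(1-zvx)^{-1}\dd\nu(x)}{\int(1-zvx)^{-1}\dd\nu(x)}
\]
tends to $z\int x\dd\nu\in\Hup$ as $v\to0$, and to $z/\int x^{-1}\dd\nu\in\Hup$ as $v\to\infty$. Thus $k_z$ extends to a continuous map from the compact set $\HH\cup\{0,\infty\}$ into $\Hup$, and the range of $f_z$ is relatively compact in $\Hup$.

Transferred to the unit disk, $f_z$ is therefore $r$ times an analytic self-map for some $r<1$. By the Schwarz--Pick lemma it contracts the hyperbolic metric by the factor $r$. Hence the iterates $f_z^{\circ n}(\iu)$ converge to a fixed point $\omega_1(z)\in\Hup$. They are analytic $\Hup$-valued functions of $z$, so $\omega_1$ is analytic by Montel's theorem. Define $\omega_2$ by \eqref{eq:fix}.

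\medskip\noindent
\textbf{Step 2.} We prove existence for general $\nu$. Let $\nu_n$ be the image of $\nu$ under $x\mapsto x_n\coloneqq\min\{\max\{x,1/n\},n\}$. Let $\omega_{1,n}$ and $\omega_{2,n}(z)=zv_n(z)$ be the functions given by Step 1 for $(\mu,\nu_n)$. The functions $v_n$ take values in $\HH$. By Montel's theorem and the open mapping theorem, a subsequence converges locally uniformly to $0$, to $\infty$, or to an analytic map $v\colon\Hup\to\HH$. For $y>0$, Corollary \ref{cor:cont} gives
\[
\int\frac{\dd\nu(x)}{1-\iu y\,v_n(\iu y)\,x_n}=1+\psi_{\mu\boxtimes\nu_n}(\iu y)\longrightarrow1+\psi_{\mu\boxtimes\nu}(\iu y).
\]
The denominator has real part at least $1$, so the integrand is bounded by $1$ in modulus.

If $v_n\to0$, then $\psi_{\mu\boxtimes\nu}(\iu y)=0$, and $\mu\boxtimes\nu=\delta_0$ by Lemma \ref{lem:hk}. This is impossible, because $T_{\mu\boxtimes\nu}=T_\mu T_\nu$ is nonzero near $0$. If $v_n\to\infty$, then $|1+\psi_{\mu\boxtimes\nu}(\iu y)|\le\nu(\{0\})<1$ for all $y>0$, which contradicts \eqref{eq:lim}. So $v_n\to v$, and
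\[
\omega_{1,n}(z)=\frac{\eta_{\nu_n}(zv_n(z))}{v_n(z)}\longrightarrow k_z(v(z))\eqqcolon\omega_1(z)\in\Hup.
\]
Passing to the limit in $v_n=h\circ\omega_{1,n}$ gives $v=h\circ\omega_1$. Thus the analytic functions $\omega_1$ and $\omega_2(z)\coloneqq zv(z)$ satisfy \eqref{eq:fix}.

\medskip\noindent
\textbf{Step 3.} We prove uniqueness and \ref{S3}. Let $z\to0$ in $\Gamma_{0,\theta}$. Since $z\HH\subseteq\Sigma_\theta$, it follows from \eqref{eq:lim} that
\[
p_z\coloneqq f_z(\iu)=\frac{\eta_\nu(zh(\iu))}{h(\iu)}\longrightarrow0.
\]
In particular, for small $z\in\Gamma_{0,\theta}$ the map $f_z$ is not the identity, so it has at most one fixed point by the Schwarz lemma. Uniqueness now follows from \eqref{eq:fix} and the identity theorem.

By the Schwarz--Pick lemma, $f_z$ does not increase the quantity $|w-w'|^2/(\Im w\,\Im w')$. For $w=\omega_1(z)$ and $w'=\iu$ this reads
\[
|\omega_1(z)-p_z|\le\sqrt{\Im p_z}\;|\omega_1(z)-\iu|.
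\]
Hence $(1-\sqrt{|p_z|})\,|\omega_1(z)|\le|p_z|+\sqrt{|p_z|}$, and $\omega_1(z)\to0$.

Finally, $\omega_2(z)\in\Sigma_\theta$ and $\psi_\nu(\omega_2(z))=\psi_{\mu\boxtimes\nu}(z)\to0$. By \eqref{eq:lim} and Lemma \ref{lem:hk}, $\psi_\nu$ extends continuously to the compact set $\Sigma_\theta\cup\{0,\infty\}$, and its only zero there is $0$. Therefore $\omega_2(z)\to0$.
\end{proof}

\end{document}
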